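\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\bq}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}
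\newtheorem{definition}[equation]{\bf Definition}

\begin{document}

\begin{center}
{\LARGE\bf Compact (4,4)-manifolds: biquotients and\\[2mm]
classification in dimension eight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract}\\
A (4,4)-manifold, or generalized hyperk\"ahler manifold, carries two
strong HKT-structures with the same metric and opposite torsion. The
compact examples known so far are locally products of hyperk\"ahler and
homogeneous manifolds. We construct (4,4)-structures on biquotients of
Lie groups and obtain compact examples which are not of this kind. They
include simply connected irreducible ones in every dimension $8k$, and
infinitely many homotopy types of universal covers in dimension $16$.
We then classify compact (4,4)-manifolds of dimension $8$ up to
covering, with no assumption of symmetry. Apart from hyperk\"ahler
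manifolds and products, there is exactly one family: an explicit
one-parameter deformation of the bi-invariant metric on $SU(3)$.}
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Manifolds with (4,4)-supersymmetry}

Gates, Hull and Ro\v cek \cite{GHR} discovered that the target of a
two-dimensional sigma-model with (4,4)-supersymmetry need not be
hyperk\"ahler. The geometry which they found is the following.

\begin{definition}
Let $(M,g)$ be a connected Riemannian manifold with Levi-Civita
connection $\nabla$, and let $H$ be a closed 3-form. Define connections
$\nabla^\pm$ by
\[
g(\nabla^\pm_uv,w)=g(\nabla_uv,w)\pm\tfrac12H(u,v,w).
\]
A {\bf (4,4)-structure}, or {\bf generalized hyperk\"ahler structure},
is a pair of orthogonal hypercomplex structures
$(I_1^\pm,I_2^\pm,I_3^\pm)$ such that $\nabla^\pm I_a^\pm=0$. Each of
the two triples is called a {\bf strong HKT-structure}, and
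$\nabla^\pm$ is its {\bf Bismut connection}.
\end{definition}

There are two classical sources of compact examples. One is
hyperk\"ahler geometry, where $H=0$. The other consists of the compact
Lie groups with a left-invariant hypercomplex structure
\cite{SSTV,Jo}, such as $S^1\times S^3$ and $SU(3)$. For these, $g$ is
bi-invariant and $\nabla^\pm$ are flat.

\begin{definition}
A (4,4)-manifold is {\bf standard} if its universal cover is isometric
to the product of a hyperk\"ahler manifold and a homogeneous
Riemannian manifold.
\end{definition}

Moraru and Verbitsky \cite{MV} drew attention to the lack of other
examples. They proved that the moduli spaces of instantons on
$S^1\times S^3$ are (4,4)-manifolds, but these spaces are not compact.
Witten \cite{Wi} found compact instanton moduli spaces over
$S^1\times S^3/\Z_n$; in general they inherit only one of the two
hypercomplex structures. The compact (4,4)-manifolds of Brienza, Fino
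and Grantcharov \cite{BFG} are mapping tori, and are standard. For the
analogous problem with a single complex structure, inhomogeneous
compact examples with $H\neq0$ which are not local products were found
only recently \cite{ALL,PR}.

To our knowledge, every compact (4,4)-manifold in the literature is
standard. A classification was available only in dimension $4$, where
it follows from Boyer's work \cite{Bo}. In dimension $8$, the
symmetries of compact strong HKT-manifolds were studied in
\cite{BFGV,Pa}.

\subsection{Biquotients and the classification problem}

In this paper we show that non-standard compact (4,4)-manifolds exist,
and we find all of them, up to covering, in dimension $8$. The
construction starts from the algebraic data behind Joyce's homogeneous
hypercomplex manifolds \cite{Jo}.

\begin{definition}
Let $\fg$ be a Lie algebra with an invariant Euclidean metric. A
subalgebra $\fk\subset\fg$ is a {\bf Joyce subalgebra} if $\fk^\perp$
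has orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ which commute
with $\ad\fk$, and such that the 3-form $\langle[u,v],w\rangle$
vanishes on the $\sqrt{-1}$-eigenspace of each $I_a$.
\end{definition}

The main results are the following three theorems.

\begin{theorem}\label{thm:construction}
Let $G$ be a connected Lie group with a bi-invariant metric, $K$ a
connected Lie group, and $\rho_\pm:K\to G$ two homomorphisms. Assume
that

(a) $|\rho_+(v)|=|\rho_-(v)|$ for all $v\in\fk$;

(b) $\rho_+(\fk)$ and $\rho_-(\fk)$ are Joyce subalgebras;

(c) the action $k\cdot x=\rho_-(k)\,x\,\rho_+(k)^{-1}$ of $K$ on $G$ is
free and proper.

\noindent Then the quotient $G\bq K$ is a (4,4)-manifold.
\end{theorem}
\begin{proof} See section \ref{sec:reduction}. \end{proof}

Give $\su(3)$ the metric $-\operatorname{tr}(uv)$, and let $g_0$ be the
corresponding metric on $SU(3)^k$. Let $Y\in\su(3)^k$ be the unit
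vector all of whose components equal
$\sqrt{-1}\diag(1,1,-2)/\sqrt{6k}$. Denote by $Y^L,Y^R$ the left- and
right-invariant vector fields which it defines, and by $y^L,y^R$ the
dual 1-forms. For $-1<\lambda<1$, consider the quadratic form
\begin{equation}\label{eq:metric}
g_\lambda=g_0+\frac{2\lambda\,y^Ly^R}{1-\lambda\varphi},
\qquad \varphi=g_0(Y^L,Y^R).
\end{equation}

\begin{theorem}\label{thm:examples}
The following compact manifolds carry (4,4)-structures of non-constant
scalar curvature. In particular, these structures are not standard.

(i) $(SU(3)^k,g_\lambda)$, for $k\geq1$ and $0<|\lambda|<1$. These
metrics are de Rham irreducible and pairwise non-homothetic.

(ii) $S^1\times N_m$, for $m\geq1$, where $N_m$ is a simply connected
15-manifold with $H^4(N_m,\Z)=\Z/(6m+3)$.

(iii) $SU(5)\times SU(5)/SU(3)$. This manifold is simply connected, and
is not homotopy equivalent to a product of a compact hyperk\"ahler
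manifold and a compact Lie group.
\end{theorem}
\begin{proof} See section \ref{sec:examples}. \end{proof}

We write $H_\lambda$ for the torsion form of the structure in (i). For
$\lambda=0$ it is the Cartan form.

\begin{theorem}\label{thm:classification}
Let $M$ be a compact (4,4)-manifold of dimension $8$. After a constant
rescaling, its universal cover $(\tM,g,H)$ is one of the following:

(i) a hyperk\"ahler manifold, with $H=0$;

(ii) a product $(\R\times S^3)\times Q$, where $Q$ is $\R^4$, a
hyperk\"ahler K3 surface, or $\R\times S^3$, the spheres are round of
arbitrary radii, and $H$ is the sum of their Cartan forms;

(iii) $(SU(3),g_\lambda,H_\lambda)$, for a unique $\lambda\in(-1,1)$.
\end{theorem}
\begin{proof} See section \ref{sec:classification}. \end{proof}

All of these spaces do cover compact (4,4)-manifolds. In particular,
the compact simply connected (4,4)-metrics in dimension $8$ with
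$H\neq0$ form, up to homothety, an open interval. The bi-invariant
metric on $SU(3)$ is the only standard point of this interval.

\begin{remark}
By Theorem \ref{thm:classification}, a compact (4,4)-manifold of
dimension $8$ is covered by the product of a hyperk\"ahler manifold and
a biquotient as in Theorem \ref{thm:construction}. We do not know
whether this remains true in higher dimensions.
\end{remark}

\begin{remark}
Several ideas behind Theorem \ref{thm:construction} come from conformal
field theory. For $\rho_+=\rho_-$, the data (a), (b) define the $N=4$
gauged WZW models (see \cite{Gu}); there the action has fixed points
and the quotient is singular. Gaugings with $\rho_+\neq\rho_-$ are the
asymmetric cosets of \cite{QS}. The metric \eqref{eq:metric} is a
current-current deformation in the sense of \cite{HS,GK}, and the
decoupling of the $U(1)$-current from the large $N=4$ algebra
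\cite{GoS} suggests that it should preserve supersymmetry. Our proof
uses the reduction of Courant algebroids and their metrics, due to
Bursztyn, Cavalcanti and Gualtieri \cite{BCG1,BCG2,Ca}. Note that $G$
itself need not be hypercomplex, and that no moment map is involved.
\end{remark}

\section{Parallel vector fields and the soliton potential}

\subsection{Parallel vector fields}

Let $H$ be a closed 3-form on $(M,g)$, and define $H_u$ by
$g(H_uv,w)=H(u,v,w)$. Denote by $\fp_\pm$ the space of
$\nabla^\pm$-parallel vector fields. If $X\in\fp_\pm$, then
$\nabla X=\pm\frac12H_X$. Hence $X$ is a Killing field of constant
length, and
\begin{equation}\label{eq:lie}
dX^\flat=\pm\iota_XH,\qquad
\mathcal L_X=\nabla^\mp_X=\nabla_X^\pm\mp H_X
\end{equation}
on all tensors. In particular, $X$ preserves $H$ and $\nabla^\pm$, so
that $\fp_\pm$ are Lie algebras. For $X,X'\in\fp_+$ and
$Z,Z'\in\fp_-$, we obtain
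\begin{equation}\label{eq:brackets}
\begin{gathered}
{[X,X']}=-H_XX',\qquad [Z,Z']=H_ZZ',\qquad [X,Z]=0,\\
H(X,Z,\cdot)=-d\,g(X,Z).
\end{gathered}
\end{equation}
We also use Bismut's identity \cite{Bi} between the curvatures of
$\nabla^\pm$, which holds because $dH=0$:
\begin{equation}\label{eq:bismut}
g(R^+(u,v)u',v')=g(R^-(u',v')u,v).
\end{equation}

\subsection{The soliton potential}

Put $\|H\|^2=\sum_{i<j<k}H_{ijk}^2$,
$H^2(u,v)=\sum_{i,j}H(u,e_i,e_j)H(v,e_i,e_j)$, and
$\Delta=\operatorname{div}\operatorname{grad}$. The Lee form $\theta$
of a Hermitian structure $(I,\omega)$ of complex dimension $m$ is
defined by $d\omega^{m-1}=\theta\wedge\omega^{m-1}$. Up to a sign which
will not matter, $\theta(u)=\frac12\sum_iH(Iu,e_i,Ie_i)$.

\begin{theorem}\label{thm:soliton}
Let $M$ be a compact strong HKT-manifold. All induced complex
structures $L$ have the same Lee form $\theta$, and there is a function
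$f$ with
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\tfrac14H^2,\qquad d^*H+\iota_{\nabla f}H=0.
\end{equation}
The field $V=\theta^\sharp-\nabla f$ is Bismut-parallel, satisfies
$Vf=0$, and vanishes only if $H=0$. The fields $V$ and $LV$ are
$L$-holomorphic.
\end{theorem}
\begin{proof}
See \cite{GJS,ABLS}. These facts are collected in
\cite[Section 2]{BFGV}.
\end{proof}

The function $f$ is called the {\it potential}. By \eqref{eq:soliton},
its Hessian depends only on $g$ and $H^2$. On a compact (4,4)-manifold
we can therefore use the same $f$ for both HKT-structures, and we get
two fields $V_\pm\in\fp_\pm$. The trace of the equation $dH=0$ is
$\|H\|^2=|\theta|^2+d^*\theta$ (see \cite{AI}). Substituting
$\theta=V_\pm^\flat+df$ gives
\begin{equation}\label{eq:dilaton}
\Delta e^{-f}=\bigl(\|H\|^2-|V_\pm|^2\bigr)e^{-f}.
\end{equation}
In particular, $|V_+|=|V_-|$.

\begin{lemma}\label{lem:potential}
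Up to an additive constant, $f$ depends only on $g$. If $\Scal$ is
constant, then so is $f$. If $(M,g)=M_1\times M_2$, then $f=f_1+f_2$
with $f_i\in C^\infty(M_i)$.
\end{lemma}
\begin{proof}
The trace of \eqref{eq:soliton} reads $\Scal+\Delta f=\frac32\|H\|^2$.
Together with \eqref{eq:dilaton}, this gives
\[
\bigl(-\tfrac{25}{6}\Delta+\Scal\bigr)e^{-3f/5}
=\tfrac32|V|^2e^{-3f/5}.
\]
Thus $e^{-3f/5}$ is the positive eigenfunction of a Schr\"odinger
operator determined by $g$. All three claims follow from the uniqueness
of this eigenfunction up to scale.
\end{proof}

\begin{remark}\label{rem:analytic}
In harmonic coordinates, equation \eqref{eq:dilaton}, the first
equation of \eqref{eq:soliton}, and
$(dd^*+d^*d)H=-d\iota_{\nabla f}H$ form an analytic system of second
order for $(f,g,H)$. Its symbol is triangular, with Laplacians on the
diagonal, so it is elliptic. Therefore $g$ and $H$ are real analytic.
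\end{remark}

\section{(4,4)-structures on biquotients}

\subsection{Joyce subalgebras}

We only need the following case of Joyce's construction \cite{Jo}. Let
$\fg=\bigoplus_i\su(n_i)\oplus\R^l$. Split each $\C^{n_i}$ into an
ordered orthogonal sum of blocks
$\C^2\oplus\dots\oplus\C^2\oplus\C^{m_i}$, with $m_i\geq1$. Let $r$ be
the total number of blocks $\C^2$, the last blocks $\C^{m_i}$ not being
counted. Let $\mathfrak b\subset\fg$ be the sum of $\R^l$ and of the
matrices which are scalar on every block.

\begin{lemma}\label{lem:joyce}
If $\mathfrak a\subset\mathfrak b$ is any subspace of codimension $r$,
then $\fk=\mathfrak a\oplus\bigoplus_i\su(m_i)$ is a Joyce subalgebra.
\end{lemma}
\begin{proof}
Choose an orthogonal basis $b_1,\dots,b_r$ of
$\mathfrak b\cap\mathfrak a^\perp$. Then
\[
\fk^\perp=\bigoplus_{j=1}^r\bigl(\R b_j\oplus\su(2)_j\oplus
\mathfrak f_j\bigr),
\]
where $\mathfrak f_j$ consists of the off-diagonal entries between the
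$j$-th block $\C^2$ and the later blocks of the same $\C^{n_i}$.
Identify each $\su(2)_j$ with $\operatorname{Im}\mathbb H$, and
$\R b_j\oplus\su(2)_j$ conformally with $\mathbb H$. Let a unit
imaginary quaternion $q$ act on $\R b_j\oplus\su(2)_j$ by left
multiplication, and on $\mathfrak f_j$ by $\ad q$, with
$q\in\su(2)_j$. This is an orthogonal quaternionic action commuting
with $\ad\fk$.

Order a basis of $\C^{n_i}$ as follows. First take the
$\sqrt{-1}$-eigenvectors of $q$ in the successive blocks $\C^2$, then a
basis of $\C^{m_i}$, and then the $(-\sqrt{-1})$-eigenvectors in the
reverse order. The $\sqrt{-1}$-eigenspace of $q$ in
$\fk^\perp\otimes\C$ then lies in the sum of $\C^l$ and the upper
triangular matrices, where $\langle[u,v],w\rangle$ vanishes.
\end{proof}

\subsection{Reduction}\label{sec:reduction}

A closed 3-form $H$ on a manifold $P$ makes $TP\oplus T^*P$ an exact
Courant algebroid, with
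\[
\begin{gathered}
\langle u+\xi,v+\eta\rangle=\tfrac12(\xi(v)+\eta(u)),\\
[u+\xi,v+\eta]=[u,v]+\mathcal L_u\eta-\iota_vd\xi+\iota_v\iota_uH.
\end{gathered}
\]
Given a metric $g$, put $v^\pm=v\pm v^\flat$. These vectors form
orthogonal subbundles $C_\pm$, on which the pairing is positive and
negative definite. Conversely, such a decomposition $C_+\oplus C_-$ of
an exact Courant algebroid comes from a unique pair $(g,H)$ with
$dH=0$. One has (see \cite{GS})
\begin{align}
\operatorname{pr}_{C_\pm}[u^\mp,v^\pm]&=(\nabla^\pm_uv)^\pm,
\label{eq:mixed}\\
\langle[u^+,v^+],w^+\rangle&=g(\nabla^+_uv-\nabla^+_vu,w)
+g(\nabla^+_wu,v)-H(u,v,w).\label{eq:pure}
\end{align}

We use the reduction theorem of \cite{BCG1} in the following form; see
also \cite[Section 3.1]{BCG2}. Let a connected group $K$ act freely and
properly on $P$. Suppose that the generators $X_v$, $v\in\fk$, have
equivariant lifts $\psi(v)$ to $TP\oplus T^*P$ which span an isotropic
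subbundle $\cK$ and satisfy $[\psi(v),\cdot]=\mathcal L_{X_v}$. Then
$(\cK^\perp/\cK)/K$ is an exact Courant algebroid over $P/K$. Its
bracket, pairing and anchor are computed on $K$-invariant sections of
$\cK^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
On $G$, take $H(u^L,v^L,w^L)=-\langle[u,v],w\rangle$. Then the
left-invariant fields $v^L$ are $\nabla^+$-parallel, and the
right-invariant fields $v^R$ are $\nabla^-$-parallel. The action of $K$
is generated by $X_v=\rho_-(v)^R-\rho_+(v)^L$. Put
\[
\psi(v)=\bigl(\rho_-(v)^R\bigr)^--\bigl(\rho_+(v)^L\bigr)^+.
\]
This lift is equivariant, and it is isotropic by (a). By \eqref{eq:lie},
the differential of its 1-form part is $\iota_{X_v}H$, so that
$[\psi(v),\cdot]=\mathcal L_{X_v}$. We obtain an exact Courant
algebroid $E$ on $M=G\bq K$.

Let $\fm_\pm=\rho_\pm(\fk)^\perp$. Let $\tau_+$ be the left-invariant
distribution defined by $\fm_+$, and $\tau_-$ the right-invariant one
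defined by $\fm_-$. Then $\cK^\perp\cap C_\pm=(\tau_\pm)^\pm$. By (a)
and (c), the maps $\rho_\pm$ are injective on $\fk$, so both subbundles
have rank $\dim M$. They are orthogonal and definite, and hence descend
to a decomposition of $E$. This defines a metric $g_M$ and a closed
3-form $H_M$. The projection $\pi:G\to M$ maps both $\tau_+$ and
$\tau_-$ isometrically onto $TM$.

Let $u$ and $v$ be $K$-invariant sections of $\tau_-$ and $\tau_+$,
respectively. Since $\tau_+$ is $\nabla^+$-parallel, formula
\eqref{eq:mixed}, applied on $G$ and on $M$, gives
\[
\nabla^+_{\pi_*u}\,\pi_*v=\pi_*(\nabla^+_uv).
\]
Consequently, every $\Ad\rho_+(K)$-invariant tensor on $\fm_+$ descends
to a $\nabla^+$-parallel tensor on $M$. In particular, (b) gives
parallel orthogonal almost complex structures $I_1^+,I_2^+,I_3^+$
satisfying the quaternionic relations.

Fix one of them, and let $u,v,w$ be local $K$-invariant sections of
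$\tau_+^{1,0}$. This bundle is parallel and $g$-isotropic, and so is
$T^{1,0}M$. Only the last term of \eqref{eq:pure} survives, both on $G$
and on $M$. Therefore
\[
H_M(\pi_*u,\pi_*v,\pi_*w)=H(u,v,w)=0
\]
by (b). For $(1,0)$-fields $u,v$ on $M$, the bracket
$[u,v]=\nabla^+_uv-\nabla^+_vu-(H_M)_uv$ is thus orthogonal to
$T^{1,0}M$, that is, of type $(1,0)$. Hence the $I_a^+$ are integrable.
Exchanging left and right, and changing the sign of $H$, we obtain the
$I_a^-$ in the same way.
\end{proof}

\begin{proposition}\label{prop:potential}
Suppose that $M=G\bq K$ is compact, and give $\fk$ the metric induced
by $\rho_\pm$. Then $e^{-f}$ is a constant multiple of
\[
D(x)=\det\nolimits_\fk\bigl(1-\rho_+^*\Ad_{x^{-1}}\rho_-\bigr).
\]
\end{proposition}
\begin{proof}
The group $K$ is unimodular. Contracting $\vol_G$ with the fields
$X_v$, for $v$ in an orthonormal basis of $\fk$, therefore gives the
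pull-back of a volume form $\mu$ on $M$. Evaluating it on an
orthonormal frame of $\tau_+$, we find $\mu=\pm D\vol_M$. Write
$|D|=e^{-h}$.

Let $e_i$ be a unitary basis of $(\fm_+,I)$, where $I=I_1^+$. The
left-invariant bivector $\sum e_i\wedge Ie_i$ is $K$-invariant, and
projects to the bivector $\Pi$ dual to $\omega_I$. Its divergence with
respect to $\vol_G$ is $\pm w^L$, where $w=\sum[e_i,Ie_i]$. Contraction
with all the $X_v$ commutes, up to sign, with $d$ on $K$-invariant
forms. Hence $\operatorname{div}_\mu\Pi=\pm\pi_*w^L$. For
$Z\in\rho_+(\fk)$ we have
$\langle w,Z\rangle=\sum\langle[Z,e_i],Ie_i\rangle=0$, because $\ad Z$
is skew and quaternion-linear on $\fm_+$, and so has complex trace
zero. Thus $w$ is an invariant vector of $\fm_+$, and $\pi_*w^L$ is
$\nabla^+$-parallel.

On the other hand, $\iota_\Pi\mu$ is a constant multiple of
$e^{-h}\omega_I^{m-1}$, where $m=\dim_\C M$. This gives
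$\operatorname{div}_\mu\Pi=\pm I(\theta-dh)^\sharp$. Therefore
$(\theta-dh)^\sharp$ is $\nabla^+$-parallel, and in particular
divergence-free. So is $V_+=(\theta-df)^\sharp$. Hence $f-h$ is
harmonic, and thus constant.
\end{proof}

\subsection{Non-standard examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) Take $G=SU(3)^k\times\R$ and $K=\R$. On Lie algebras, put
\begin{equation}\label{eq:data}
\rho_+(1)=(aY,b),\qquad\rho_-(1)=(\varepsilon aY,-b),
\end{equation}
where $a^2+b^2=1$, $b>0$ and $\varepsilon=\pm1$. Lemma \ref{lem:joyce}
applies, with blocks $\C^2\oplus\C$. The action translates the factor
$\R$, so it is free and proper, and $M=SU(3)^k\times\{0\}$. The vector
$(v,-\frac aby^L(v))\in\tau_+$ has square length
$|v|^2+\frac{a^2}{b^2}y^L(v)^2$, and it projects to
$v+\frac{a^2}{2b^2}y^L(v)(Y^L-\varepsilon Y^R)$. Inverting this map, we
find $g_M=g_\lambda$, where
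\[
\lambda=\varepsilon\,\frac{1-b^2}{1+b^2}.
\]
By Proposition \ref{prop:potential}, we may take
$f=-\log(1-\lambda\varphi)$. For $\lambda\neq0$, the scalar curvature
is therefore not constant, by Lemma \ref{lem:potential}.

We have $\varphi=\frac1{2k}\sum_j(3|(x_j)_{33}|^2-1)$. This is a
Morse-Bott function, critical exactly when each $|(x_j)_{33}|$ is $0$
or $1$. If $m$ of these numbers vanish, the Hessian of $f$ has nullity
$4k+2m$, and $f$ takes the value
\[
\phi(m)=-\log\bigl(1-\lambda+\tfrac{3m}{2k}\lambda\bigr).
\]
By Lemma \ref{lem:potential}, $\phi(0)-\phi(k)$ is a homothety
invariant. It determines $\lambda$.

Suppose that $M=M_1\times M_2$ with $\dim M_i>0$. Then $f=f_1+f_2$. Let
$(p_1,p_2)$ be a maximum of $\varphi$, and $(q_1,q_2)$ a minimum. The
points $(p_1,q_2)$ and $(q_1,p_2)$ are critical, of some types $m$ and
$m'$. Adding nullities gives $m+m'=k$, and adding values gives
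$\phi(m)+\phi(m')=\phi(0)+\phi(k)$. Since $\phi$ is strictly convex,
$\{m,m'\}=\{0,k\}$. Thus one of the $f_i$, say $f_2$, has equal extreme
values, and is constant. At the identity $e$, the space $TM_2$ is then
tangent to the critical manifold $U(2)^k$, and $TM_1$ contains its
normal space $(\C^2)^k$.

The summands $\R b_j\oplus\su(2)_j$ of $\fm_\pm$ consist of
$K$-invariant vectors. They descend to $4k$-dimensional spaces
$\fu_\pm\subset\fp_\pm$. These lie in the Lie algebra of
$U(2)^k\times U(2)^k$, acting by left and right translations, so each
of them spans $T_eU(2)^k$. Choose $X_\pm\in\fu_\pm$ with the same
non-zero value in $T_eM_2$. A Killing field on $M$ is a sum of Killing
fields on the factors, and if it has constant length, then so do the
summands. Hence $X_\pm$ are everywhere tangent to $M_2$. The field
$X_+-X_-$ vanishes at $e$, so it is the infinitesimal conjugation by an
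element of $\fu(2)^k$. This element acts trivially on
$(\C^2)^k\subset T_eM_1$, and is therefore zero. Then $X_+=X_-$ is
$\nabla$-parallel, which contradicts $b_1(M)=0$.

(ii) Take $G=SU(3)\times SU(3)\times S^1$ and $K=S^1$. With
$\delta=\diag(t,t,t^{-2})$, put
\[
\rho_+(t)=(\delta^m,\delta^{m+1},1),\qquad
\rho_-(t)=(\delta^{m+1},\delta^m,1).
\]
Condition (a) is clear, and (b) follows from Lemma \ref{lem:joyce}. If
$\delta^m$ is conjugate to $\delta^{m+1}$, their repeated eigenvalues
agree, and $t=1$. So the action is free. The quotient is
$S^1\times N_m$, where $N_m=SU(3)^2\bq S^1$ is simply connected. In the
fibration $SU(3)^2\to N_m\to BS^1$, the two generators of degree $3$
transgress to the differences of the second Chern classes of $\rho_+$
and $\rho_-$ (see \cite{Es}). These are $\pm3((m+1)^2-m^2)$ times the
generator of $H^4(BS^1,\Z)$, which gives the stated $H^4(N_m,\Z)$. The
function $D$ is not constant, since $m(m+1)\neq0$. Now apply
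Proposition \ref{prop:potential} and Lemma \ref{lem:potential}.

(iii) Take $G=SU(5)\times SU(5)\times\R$ and $K=SU(3)\times\R$. Let
$\rho_+$ embed $SU(3)$ as a block of the first factor, and $\rho_-$ as
the same block of the second. On $\R$, use \eqref{eq:data} with
$a\neq0$, where $Y$ is now a unit vector in the first $\su(5)$ which is
scalar on $\C^2$ and on $\C^3$. Lemma \ref{lem:joyce} applies to both
$\rho_\pm$, with blocks of sizes $(2,3)$ in one factor and $(2,2,1)$ in
the other. The action is free and proper, and
$D=1+b^2-\varepsilon a^2\langle\Ad_{x_1^{-1}}Y,Y\rangle$ is not
constant. The map $(x_1,x_2,0)\mapsto(x_1x_2,\,x_1SU(3))$ identifies
$M$ with the product of $SU(5)$ and $SU(5)/SU(3)$. This manifold is
simply connected, of dimension $40$, with $b_2=0$ and $b_3=1$. In a
homotopy equivalent product, the hyperk\"ahler factor would be a point
and the group would be simple. There is no simple compact group of
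dimension $40$.
\end{proof}

\begin{remark}
For $k=1$, part (i) gives simply connected strong HKT 8-manifolds with
non-constant potential. This contradicts item (2) of
\cite[Theorem 5.4]{BFGV} (numbering of the arXiv version), according to
which the potential of such a manifold is constant. We use neither that
assertion nor its consequences.
\end{remark}

\section{Classification in dimension eight}\label{sec:classification}

In this section we prove Theorem \ref{thm:classification}. We assume
that $H\neq0$, and $\fp_\pm$ denote the parallel fields on $\tM$.

If $\nabla^+$ is flat, then $\fp_+$ parallelizes $\tM$. So $\tM$ is a
non-abelian Lie group with a bi-invariant metric, and $H$ is its Cartan
form by \eqref{eq:brackets}. The only such groups of dimension $8$ are
$\R^5\times S^3$, $\R^2\times S^3\times S^3$ and $SU(3)$, and they are
on our list. From now on, $\nabla^+$ is not flat. By
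\eqref{eq:bismut}, neither is $\nabla^-$.

\subsection{The canonical symmetries}

We first determine how $\fp_+$ acts. For simply connected manifolds,
this symmetry algebra was found in \cite{BFGV}; see also \cite{Pa}.

Write $I_a=I_a^+$, $\xi_0=\pm V_+/|V_+|$ and $\xi_a=I_a\xi_0$. Let
$\cV$ be the distribution spanned by $\xi_0,\dots,\xi_3$, and let
$W=\cV^\perp$. Orient $W$ so that the forms
$\omega_a=g(I_a\cdot,\cdot)|_W$ are self-dual. The holonomy group of
$\nabla^+$ on $\tM$ is a non-trivial subgroup of $Sp(1)$ acting on $W$,
so it fixes no non-zero vector of $W$. Hence $\xi_0,\dots,\xi_3$ is a
basis of $\fp_+$. By \eqref{eq:brackets}, each $H_{\xi_i}$ preserves
$\cV$, and therefore also $W$.

By \eqref{eq:lie} and Theorem \ref{thm:soliton}, the operator
$H_{\xi_0}$ commutes with all $I_a$, and $H_{L\xi_0}$ commutes with $L$
for every induced complex structure $L$. Since $H_{\xi_0}$ kills
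$\xi_0$, it vanishes on $\cV$. So $\xi_0$ is central, and
$[\xi_1,\xi_2]=\kappa\xi_3$, cyclically, for a constant $\kappa$. On
$W$, the operator $H_{\xi_0}$ is anti-self-dual. The self-dual part of
$-H_{L\xi_0}|_W$ is linear in $L$ and proportional to $L$, so it equals
$\sigma L$ for a function $\sigma$. Then
\[
\mathcal L_{\xi_a}(I_b|_W)=\sigma[I_a,I_b]|_W.
\]
The left-hand side is $\nabla^+$-parallel, so $\sigma$ is constant. The
relation $[\mathcal L_{\xi_1},\mathcal L_{\xi_2}]
=\kappa\mathcal L_{\xi_3}$, and the formula for $\theta(\xi_0)$, give
\[
\sigma(2\sigma-\kappa)=0,\qquad |V_+|=|\kappa+2\sigma|.
\]

We shall use Lichnerowicz's splitting theorem (see \cite{WW}). Since
$M$ is compact and $\Ric+\nabla^2f\geq0$, it gives $\tM=\R^l\times N$,
with $N$ compact and $f$ constant along $\R^l$. By \eqref{eq:soliton},
the translations of $\R^l$ lie in the kernel of $H$. Hence they form
exactly the space $\fp_+\cap\fp_-$.

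Suppose that $\sigma=0$. Then $\|H\|^2\geq\kappa^2=|V_+|^2$, and
integrating \eqref{eq:dilaton} over $M$ forces equality. Thus
$H=-\kappa\,\xi_1^\flat\wedge\xi_2^\flat\wedge\xi_3^\flat$. It follows
that $\cV$ and $W$ are $\nabla$-parallel, and that
$\tM=(\R\times S^3)\times Q$ with $Q$ hyperk\"ahler and not flat. A
non-flat Ricci-flat 4-manifold has no Euclidean factor. So $Q$ is
compact, and is a K3 surface. This is case (ii).

The same discussion applies to $\fp_-$. We may therefore assume that
$2\sigma=\kappa\neq0$ on both sides. Since $|V_+|=|V_-|$, the two
values of $|\kappa|$ agree. After rescaling and choosing signs, we have
orthonormal bases $\xi_i$ of $\fp_+$ and $\eta_i$ of $\fp_-$, with
$\xi_0,\eta_0$ central and
\[
[\xi_1,\xi_2]=\xi_3,\qquad[\eta_1,\eta_2]=\eta_3,
\]
cyclically. In particular, $\fp_\pm\cong\fu(2)$.

Let $F$ be the $\fp_+$-valued 2-form on $W$ defined by
$\langle F(u,v),X\rangle=-H(X,u,v)$. By \eqref{eq:lie}, $F(u,v)$ is the
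$\cV$-component of $[u,v]$. We have shown that its self-dual part is
\begin{equation}\label{eq:F}
F^{\rm sd}=\tfrac12\sum_{a=1}^3\omega_a\otimes\xi_a.
\end{equation}
For a vector $Z$, we denote by $\bar Z$ its projection to $W$.

\begin{lemma}\label{lem:vertical}
If $Z\in\fp_-$ is tangent to $\cV$ on a non-empty open set, then
$Z\in\R\xi_0$.
\end{lemma}
\begin{proof}
Let $X\in\fp_+$. On this open set, the form $d\,g(X,Z)=-H(X,Z,\cdot)$
vanishes on $W$ and on $\xi_0$. By \eqref{eq:F}, the tangent space is
spanned by $W$, $[W,W]$ and $\xi_0$. So $g(X,Z)$ is locally constant
there. The Killing field $Z$ thus agrees with an element of $\fp_+$ on
an open set, and hence everywhere. This element is central by
\eqref{eq:brackets}.
\end{proof}

Two cases remain. Either $\xi_0=\pm\eta_0$ and $\tM=\R\times N$, or
$\fp_+\cap\fp_-=0$ and $\tM$ is compact.

\subsection{Manifolds with a parallel vector field}

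\begin{proposition}\label{prop:parallel}
The case $\xi_0=\pm\eta_0$ does not occur.
\end{proposition}
\begin{proof}
The fields $\xi_a,\eta_a$, $a=1,2,3$, generate an isometric action of
$SU(2)_+\times SU(2)_-$ on the compact simply connected 7-manifold $N$.
An isotropy algebra projects injectively to each $\su(2)$, and the two
components of any of its elements have the same length. Up to
conjugation, it is therefore zero, or spanned by $\xi_1+\eta_1$, or
spanned by all three fields $\xi_a+\eta_a$. By Lemma
\ref{lem:vertical}, the principal isotropy algebra is not
three-dimensional.

\smallskip
{\it Suppose that the principal isotropy algebra is one-dimensional.}
Consider the compact oriented 4-orbifold $B=N/SU(2)_+$, whose tangent
bundle pulls back to $W$. The equivariant bundle $T\tM|_N$ descends to
\[
\mathcal E=\R\oplus\mathcal A\oplus TB,
\]
where $\mathcal A$ is the adjoint bundle of $N\to B$. Since
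$\mathcal L_{\xi_a}=\nabla^-_{\xi_a}$, the connection $\nabla^-$
descends to $\mathcal E$. By \eqref{eq:bismut}, the 2-form part of its
curvature lies in the holonomy algebra of $\nabla^+$, which consists of
anti-self-dual forms on $W$. Thus $\nabla^-$ is a non-flat orthogonal
instanton on $B$, and $\int_Bp_1(\mathcal E)\neq0$.

On the other hand, $H$ is closed and has non-zero integral over the
fibres of $N\to B$. By the Gysin sequence, the real Euler class of this
fibration vanishes. So does its multiple $p_1(\mathcal A)$. The group
$SU(2)_-$ acts on $B$ with two-dimensional principal orbits, and the
isotropy circle rotates the tangent plane to the orbit while fixing the
normal plane. Near a generic point, $B$ is therefore a warped product
of a surface and a round 2-sphere. Reflections of the sphere give
orientation-reversing local isometries which fix any given point. So
the Pontryagin form of $TB$ vanishes identically. Hence
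$\int_Bp_1(\mathcal E)=0$, a contradiction.

\smallskip
{\it Suppose that the principal isotropy algebra is zero.}
Then the action has cohomogeneity one. Since $N$ is simply connected,
the orbit space is an interval. The formula
\[
g(\nu,u)=\vol_W(u,\bar\eta_1,\bar\eta_2,\bar\eta_3),\qquad u\in W,
\]
defines an invariant section $\nu$ of $W$. It is normal to the orbits,
and non-zero on every six-dimensional orbit. Therefore there are no
exceptional orbits, and $\nu$ points away from one end of the interval
and towards the other.

Let $p$ be a point over one of the ends, with isotropy algebra in the
form given above. The isotropy group is transitive on the unit normal
sphere. If $\xi_a+\eta_a$ vanishes at $p$, let $A_a$ be the
endomorphism $\mathcal L_{\xi_a+\eta_a}=-\nabla(\xi_a+\eta_a)$ of
$T_pN$. By \eqref{eq:lie}, $A_a=-H_{\xi_a}$, so the self-dual part of
$A_a|_W$ is $\frac12I_a$. Hence $A_a$ equals $wI_a$ and $(1-w)I_a$ on
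two orthogonal $I_a$-complex lines in $W$, for some $w\in\R$. Along a
normal geodesic $\exp_p(tu)$, we have $\bar\eta_a=-tA_au+O(t^2)$. Let
$\zeta=(-1,-1)$, a central element of $SU(2)_+\times SU(2)_-$. It fixes
$p$, and its differential there is $\exp(2\pi A_1)$.

{\it Type 1: the isotropy algebra is $\su(2)$.} The normal space is
$W$, with the standard representation. So $w=\frac12$ and
$A_a|_W=\frac12I_a$ for all $a$. Then $\zeta$ acts by $-1$ on $W$, and
\[
g(\nu,\partial_t)=-\tfrac{t^3}{8}\vol_W(u,I_1u,I_2u,I_3u)+O(t^4)
\]
is negative for small $t>0$.

{\it Type 2: the isotropy algebra is one-dimensional.} Now $W$ is the
sum of the plane spanned by $\bar\eta_2,\bar\eta_3$ and the normal
plane. On the first, $A_1\bar\eta_2=\bar\eta_3$ and
$A_1\bar\eta_3=-\bar\eta_2$. On the second, $A_1\neq0$. Thus one of the
numbers $w,1-w$ is $\pm1$, and neither is zero. It follows that
$A_1=-I_1$ on the first plane and $A_1=2I_1$ on the second. Then
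$\zeta$ acts trivially on $T_pN$, and hence on $N$. Moreover,
\[
g(\nu,\partial_t)=2t\vol_W(u,I_1u,\bar\eta_2,I_1\bar\eta_2)+O(t^2)
\]
is positive for small $t>0$.

The signs show that there is one end of each type. So $\zeta$ acts both
trivially and non-trivially on $N$, a contradiction.
\end{proof}

\begin{remark}
The last step fails for orbifolds, and so does the proposition. Let
$S^1$ act on $SU(3)$ by $x\mapsto\delta x\delta$, where
$\delta=\diag(t,t,t^{-2})$. The only non-trivial stabilizer is
$\{\pm1\}$, along $U(2)$. The construction of section
\ref{sec:reduction} makes $S^1\times SU(3)\bq S^1$ a (4,4)-orbifold
with $\xi_0=\pm\eta_0$.
\end{remark}

\subsection{Manifolds with compact universal cover}

Now assume that $\tM$ is compact and $\fp_+\cap\fp_-=0$. Put
$\fs=\fp_+\oplus\fp_-$, and let $S$ be the closure of the group of
isometries generated by $\fs$.

\begin{lemma}
The group $S$ acts with cohomogeneity one. At a principal point, the
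fields in $\fs$ which vanish are the multiples of $X_++X_-$, where
$X_\pm\in\fp_\pm$ are non-central unit vectors.
\end{lemma}
\begin{proof}
If a compact connected group is transitive on a simply connected
manifold, then so is its semisimple part. The semisimple part of $S$
has dimension $6$, so $S$ is not transitive. Since $\dim\fs=8$, the
subalgebra $\fs_p$ of fields vanishing at $p$ is never zero.

On the open set of principal points, the $\fs_p$ are conjugate to each
other. They project injectively to $\fp_-$. By Lemma
\ref{lem:vertical}, the image contains no non-zero ideal of $\fp_-$.
Every subalgebra of $\fu(2)$ of dimension at least $2$ contains such an
ideal. So the image is a non-central line, and the principal orbits
have dimension $7$. The same argument applies to $\fp_+$.
\end{proof}

As $\tM$ is simply connected, the orbit space is an interval, and the
orbits over its ends have dimension less than $7$ (see
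\cite[Section 1]{GWZ}). Let $\gamma(r)$, $0\leq r\leq\ell$, be a unit
speed geodesic which is normal to the orbits and joins the two ends.
One field $X_++X_-$ vanishes along the whole of $\gamma$. Rotating the
bases of the two algebras $\su(2)$, we may write
\[
\begin{aligned}
X_+&=c_+\xi_0+s_+\xi_1,&\qquad U_+&=-s_+\xi_0+c_+\xi_1,\\
X_-&=c_-\eta_0+s_-\eta_1,& U_-&=-s_-\eta_0+c_-\eta_1,
\end{aligned}
\]
with $s_\pm>0$; the second column defines $U_\pm$. From now on, we only
use that $\xi_0,\eta_0$ are central unit vectors. We choose their signs
so that $c_\pm\geq0$.

\begin{proposition}\label{prop:ode}
We have $c_+=c_-=:c\in(0,1)$, and $c$ determines $(\tM,g,H)$ up to
isomorphism.
\end{proposition}
\begin{proof}
Along $\gamma$, define $\Phi(r):\fp_-\to\fp_+$ by $\bar Z=Z+\Phi Z$.
Thus $\langle X,\Phi Z\rangle=-g(X,Z)$ for $X\in\fp_+$. The map $\Phi$
sends $X_-$ to $X_+$, sends $X_-^\perp$ into $X_+^\perp$, and
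intertwines $\ad X_-$ with $\ad X_+$. Regard the span of $\xi_2,\xi_3$
as a complex line, with $\sqrt{-1}\,\xi_2=\xi_3$. Then
\[
\Phi U_-=\alpha U_+,\qquad\Phi\eta_2=z\xi_2,\qquad\Phi\eta_3=z\xi_3,
\]
for smooth functions $\alpha(r)\in\R$ and $z(r)\in\C$, with $z=0$
unless $s_+=s_-$. These functions are defined, and bounded by $1$ in
absolute value, along the complete geodesic. The space $\fs$ has rank
$7$ at $\gamma(r)$ exactly when $|\alpha|<1$ and $|z|<1$. For
$0<r<\ell$, the vectors
\[
e_0=\dot\gamma,\quad e_1=\frac{\bar U_-}{\sqrt{1-\alpha^2}},\quad
e_2=\frac{\bar\eta_2}{\sqrt{1-|z|^2}},\quad
e_3=\frac{\bar\eta_3}{\sqrt{1-|z|^2}}
\]
form an orthonormal frame of $W$. We choose the direction of $\gamma$
so that this frame is positively oriented.

\smallskip
{\it Step 1: the equations.}
For $Z,Z'\in\fp_-$, the relations \eqref{eq:brackets} give
\[
F(e_0,\bar Z)=\dot\Phi Z,\qquad
F(\bar Z,\bar Z')=\Phi[Z,Z']-[\Phi Z,\Phi Z'].
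\]
Write $F_{ij}=F(e_i,e_j)$. By \eqref{eq:F}, the vectors
\[
u_1=F_{01}+F_{23},\qquad u_2=F_{02}+F_{31},\qquad u_3=F_{03}+F_{12}
\]
are an orthonormal basis of the span of $\xi_1,\xi_2,\xi_3$. We compute
\[
F_{01}=\frac{\dot\alpha\,U_+}{\sqrt{1-\alpha^2}},\qquad
F_{23}=\frac{(s_--s_+|z|^2)X_++(c_-\alpha-c_+|z|^2)U_+}{1-|z|^2}.
\]
So $u_1$ lies in the span of $\xi_0$ and $\xi_1$, and must be
$\pm\xi_1=\pm(s_+X_++c_+U_+)$. Its $X_+$-component is $s_->0$, both
when $z=0$ and when $s_+=s_-$. Hence $u_1=\xi_1$, $s_+=s_-$ and
$c_+=c_-=c$. The $U_+$-component now gives
\begin{equation}\label{eq:alpha}
\frac{\dot\alpha}{\sqrt{1-\alpha^2}}=\frac{c\,(1-\alpha)}{1-|z|^2}.
\end{equation}
The other components of $F$ lie in the span of $\xi_2,\xi_3$. If $c=0$,
then $\langle F,\xi_0\rangle=0$. This means that
$\iota_{\xi_0}H=0$ and $\xi_0\in\fp_-$, which is excluded. So $0<c<1$.

In the same way, we find $u_2=w\xi_2$ and $u_3=w\xi_3$, where $w$ is
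defined by
\begin{equation}\label{eq:z}
\dot z=w\sqrt{1-|z|^2}-hz,\qquad h=c\sqrt{\frac{1-\alpha}{1+\alpha}}>0.
\end{equation}
In particular, $|w|=1$.

We need one more equation. By invariance under $X_++X_-$, the
derivative $\nabla^+_{e_0}$ preserves the spans of $e_0,e_1$ and of
$e_2,e_3$. It kills $e_0$, and hence also $e_1$. Put
$\beta=g(\nabla^+_{e_0}e_2,e_3)$. Since $\nabla^-\eta_2=0$ and
$H(e_0,\eta_2,\eta_3)=g(e_0,\eta_1)=0$, we have
\[
(1-|z|^2)\beta=H(e_0,\eta_2,\Phi\eta_3)
=-\langle\Phi\eta_3,\dot\Phi\eta_2\rangle
=-\operatorname{Im}(\bar z\dot z),
\]
where $\bar z$ is the complex conjugate of $z$. By \eqref{eq:F}, the
form $F^{\rm sd}$ is $\nabla^+$-parallel. This gives
$\dot w=\sqrt{-1}\,\beta w$. Put $m=\operatorname{Im}(\bar zw)$. Using
\eqref{eq:z}, we get $\beta=-m/\sqrt{1-|z|^2}$ and
\begin{equation}\label{eq:m}
\dot m=-\Bigl(h+\frac{\operatorname{Re}(\bar zw)}{\sqrt{1-|z|^2}}
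\Bigr)m.
\end{equation}

\smallskip
{\it Step 2: the initial conditions.}
By \eqref{eq:alpha}, $\alpha$ is increasing, so $\alpha(0)<1$. If
$|z(0)|=1$, then $1-|z|^2=O(r^2)$. The right-hand side of
\eqref{eq:alpha} is then not integrable at $0$, whereas the left-hand
side is the derivative of $\arcsin\alpha$. Therefore $|z(0)|<1$. Since
the orbit of $\gamma(0)$ has dimension less than $7$, we must have
$\alpha(0)=-1$. Then $U_--U_+$ vanishes at $\gamma(0)$, and $\Phi(0)$
intertwines $\ad U_-$ with $-\ad U_+$. As $c\neq0$, this forces
$z(0)=0$.

It follows that $m\to0$ as $r\to0$. Since $h>0$, equation \eqref{eq:m}
gives $\frac{d}{dr}m^2\leq Cm^2$ near $0$. So $m$ vanishes near $0$,
and by \eqref{eq:m} on all of $(0,\ell)$. Thus $w$ is constant. After
rotating $\xi_2,\xi_3$, we have $w=1$, and $z$ is real.

\smallskip
{\it Step 3: integration.}
Put $\alpha=-\cos2\vartheta$, with $0<\vartheta<\pi/2$, and
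$y=z/\sqrt{1-z^2}$. Equations \eqref{eq:alpha} and \eqref{eq:z} become
\[
\dot\vartheta=c\,(1+y^2)\cos^2\vartheta,\qquad
\dot y=(1+y^2)(1-cy\cot\vartheta).
\]
Hence $\frac{d}{d\vartheta}(y\tan\vartheta)
=\tan\vartheta/(c\cos^2\vartheta)$. Since $y$ and $\vartheta$ tend to
zero as $r\to0$, we obtain
\[
y=\frac{\tan\vartheta}{2c},\qquad
\dot\vartheta=c\cos^2\vartheta+\frac{\sin^2\vartheta}{4c},\qquad
\vartheta(0)=0.
\]
Thus $\Phi(r)$ depends only on $c$.

The field $\dot\gamma$ and the fields in $\fs$ span the tangent space
at $\gamma(r)$. Their inner products are determined by $\Phi$. By
\eqref{eq:brackets}, so are the values of $H$ on them. Since $g$ and
$H$ are $\fs$-invariant, two manifolds with the same $c$ contain open
sets related by an isometry which preserves $H$. Both manifolds are
complete, simply connected and real analytic (Remark
\ref{rem:analytic}), so this isometry extends globally, and it still
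preserves $H$.
\end{proof}

It remains to show that the manifolds $(SU(3),g_\lambda,H_\lambda)$
realize every $c\in(0,1)$. For $\lambda\neq0$, the scalar curvature is
not constant, so $\nabla^+$ is not flat. As $SU(3)$ is compact and
simply connected, this subsection applies after rescaling, and
$\fp_\pm$ are the algebras $\fu_\pm$ of section \ref{sec:examples}.
For $\lambda=0$, the algebras $\fu_\pm$ satisfy \eqref{eq:F} by the
construction in Lemma \ref{lem:joyce}, and the argument of this
subsection applies with $\fu_\pm$ in place of $\fp_\pm$.

We use the notation \eqref{eq:data}. The centre of $\fu_+$ is spanned
by the unit vector $(bY,-a)$. Consider the unit vector
$Z=\sqrt{-1}\diag(2,-1,-1)/\sqrt6$. It is the sum of $\frac12Y$ and a
vector of length $\sqrt3/2$ in $\su(2)$. Every double coset of $U(2)$
in $SU(3)$ contains a rotation $x$ of the last two coordinates, and $x$
commutes with $Z$. For $p,q\in\R$, put
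\[
Z_\pm=(Z,p)+q\,\rho_\pm(1).
\]
Then $Z_+^L$ and $Z_-^R$ have the same projection to $T_xM$. They lie
in $\fu_+$ and $\fu_-$ when
\[
\tfrac a2+pb+q=0,\qquad\tfrac{\varepsilon a}2-pb+q=0.
\]
This gives $p=-a(1-\varepsilon)/(4b)$. The central component of $Z_+$
is then $\frac b2-ap=\frac12b^\varepsilon$. Therefore
$c/\sqrt{1-c^2}=b^\varepsilon/\sqrt3$. Since
$b^{2\varepsilon}=(1-\lambda)/(1+\lambda)$, we conclude that
\[
c^2=\frac{1-\lambda}{4+2\lambda}.
\]
This is a bijection between $\lambda\in(-1,1)$ and $c\in(0,1)$. By
Proposition \ref{prop:ode}, $\tM$ is as in case (iii). The uniqueness
of $\lambda$ follows from Theorem \ref{thm:examples} (i). This
completes the proof of Theorem \ref{thm:classification}. \qed

\begin{remark}
For $\lambda\neq0$, the pair $(g_\lambda,H_\lambda)$ on $SU(3)$ also
determines the complex structures. Indeed, \eqref{eq:F} gives $I_a^+$
on $W$, and $I_a^+\xi_0=\xi_a$ gives them on $\cV$. So each of the two
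triples is unique up to a rotation in $SO(3)$ and the choice of sign of
the central unit vector.
\end{remark}

\end{document}
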